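\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Integral homological stability for symmetric complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Miller and Tran proved rational homological stability for complements of closures of strata in the symmetric powers of a manifold. We prove integral stability for every partition and every connected non-compact manifold of dimension at least 2, and we determine the optimal range for each partition. For closed manifolds we prove that homology with finite coefficients is periodic in the same range, with an explicit period.
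\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of the rational stability theorem of Kupers, Miller and Tran \cite{KMT} remains true over the integers. For non-compact manifolds we prove integral stability and find the best possible range. For closed manifolds, where integral stability is false, we prove periodicity.

We first recall the spaces involved. Manifolds are smooth and have no boundary. A point of $\Sym_n(M)=M^n/\fS_n$ is a configuration of particles with multiplicities. These multiplicities form a partition of $n$, which we call the \emph{type} of the configuration.

\begin{definition}
For a partition $\mu$ of $n$, let $S_\mu(M)\subset \Sym_n(M)$ be the set of configurations of type $\mu$. The \emph{symmetric complement} $W_\mu(M)$ is the complement of its closure.
\end{definition}

Write $1^j\lambda$ for the partition obtained from $\lambda$ by adjoining $j$ ones. Any ones in $\lambda$ can be absorbed into $j$. So throughout the paper $\lambda=\lambda_1+\dots+\lambda_\ell$ is a non-empty partition of $k$ \emph{with all parts at least $2$}. Put $c=k-\ell$, and let $m_v$ be the number of parts equal to $v$. The spaces $W_{1^j\lambda}(M)$ include the unordered configuration spaces $C_n(M)$, for $\lambda=2$. More generally, for $\lambda=b+1$ they are the spaces $\Sym_n^{\le b}(M)$ of configurations with multiplicities at most $b$.

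The main theorem of \cite{KMT}, which settled Conjecture F of Vakil and Wood \cite{VW}, says that for $M$ connected of dimension at least $2$,
\[H_i(W_{1^j\lambda}(M);\Q)\cong H_i(W_{1^{j+1}\lambda}(M);\Q)\qquad\text{for } i\le j+k-1.\]
To state the integral version, define
\begin{equation}\label{eqf}
f_\lambda(j)=\begin{cases} j+k & \text{if } m_2=0,\\
\min\bigl(j+k,\ 2c-1+\lfloor j/2\rfloor+\epsilon\bigr) & \text{if } m_2>0,\end{cases}
\end{equation}
where $\epsilon=1$ if $j\ge 3$ and both $m_2$ and $(j+1)m_3$ are even, and $\epsilon=0$ otherwise. This function is non-decreasing in $j$ and is at least $\lfloor (j+k)/2\rfloor$. For non-compact $M$ there is a stabilization map $t$, which adds a particle near infinity (Definition \ref{defstab}).

\begin{theorem}\label{main}
Let $M$ be a connected non-compact manifold of dimension $d\ge2$. Then
\[t_*\colon H_i(W_{1^j\lambda}(M);\Z)\to H_i(W_{1^{j+1}\lambda}(M);\Z)\]
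is split injective for all $i$, and is an isomorphism for $i\le f_\lambda(j)$. If $d\ge3$, then with coefficients in $\Z[1/2]$ it is an isomorphism for $i\le j+k$.
\end{theorem}

No value of $f_\lambda$ can be increased.

\begin{theorem}\label{optimal}
For every $\lambda$ and every $j\ge0$ there is a finitely punctured plane $M$ for which $t_*$ is not surjective in degree $f_\lambda(j)+1$.
\end{theorem}

The groups in question are finitely generated, so they are then not even abstractly isomorphic. In particular, the range of \cite{KMT} holds integrally, for all $j$ and all non-compact $M$, if and only if no part of $\lambda$ equals $2$. The slope of $f_\lambda$ is optimal in each dimension separately (Proposition \ref{slope}). We do not determine the best constant term for a fixed dimension $d\geq 3$.

For closed manifolds, $H_1(C_n(S^2);\Z)=\Z/(2n-2)$ rules out integral stability. The following theorem takes its place.

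\begin{theorem}\label{closed}
Let $M$ be any connected manifold of dimension $d\ge 2$, let $r\ge2$, and put
\[q=r\prod_{p\mid r}p^{\lfloor\log_p(k-1)\rfloor},\]
where the product is over primes. There is a homomorphism
\[H_i(W_{1^j\lambda}(M);\Z/r)\to H_i(W_{1^{j+q}\lambda}(M);\Z/r)\]
which is an isomorphism for $i\le f_\lambda(j)$. If $r$ is odd and $d\ge3$, it is an isomorphism for $i\le j+k$.
\end{theorem}

For $\F_p$ coefficients, $q$ is the least power of $p$ that is at least $k$. The period depends neither on $M$ nor on $i$, and Example \ref{period} shows that it cannot be shortened in general.

\subsection{Earlier work}
Integral stability for $C_n(M)$ is due to McDuff and Segal \cite{Mc,Se}; see also \cite{RW}. The improved range with $\Z[1/2]$ coefficients is due to Kupers--Miller and Cantero--Palmer \cite{KM3,CP}. For general $\lambda$, integral stability was known for open orientable surfaces, in the range $(j+k)/2$ \cite{KMT}. In higher dimensions, Kupers and Miller \cite{KM1} treated partitions whose parts all equal $b+1$, with slope $1/(2b)$, and in \cite{KM2} they improved the range for bounded symmetric powers of orientable manifolds. For $M=\C$ and equal parts, the homology was studied by Arnol'd \cite{Ar} and computed by Kamiyama \cite{Kam}. The dependence on the parity of $m_2$ is already visible in Arnol'd's tables.

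Petersen \cite{Pe} extended Conjecture F to Borel--Moore homology of singular spaces, without a range, and remarked on eventual periodicity of those groups modulo $p$. Ho \cite{Ho} studied the rational homology of bounded symmetric powers and their colored versions. Periodicity for $C_n(M)$ was proven in \cite{Nag,CP,KM4}, and Himes \cite{Hi} constructed stabilization maps for configuration spaces of closed manifolds. For $\lambda=2$ our period is $r$. This agrees with \cite{KM4} when $r$ is odd and $d$ is even; in the other cases \cite{KM4} does better.

Like \cite{KMT}, we follow Arnol'd and Segal in filtering by multiplicities and using compactly supported cohomology. In \cite{KMT} rational coefficients are needed for Poincar\'e duality on the singular space $\Sym_n(M)$. We use the dualizing complex instead, and bound its stalks by the connectivity of reduced symmetric products. Kallel \cite{Ka} applied such connectivity bounds to the homological dimension of configuration spaces. The map of Theorem \ref{closed} is built from an Euler class on $C_q(\R^2)$, by a version of the computation behind the equipartition theorems of \cite{KHA,BZ}. To show that it is an isomorphism we puncture $M$, as in \cite{RW,KMT}.

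\subsection{Outline}
Section \ref{secdual} estimates the contribution of one stratum to the cokernel of $t_*$. Theorems \ref{main}, \ref{optimal} and \ref{closed} are proven in Sections \ref{secopen}, \ref{secopt} and \ref{secclosed} respectively.

\section{Stabilization and the dualizing complex}\label{secdual}

We write configurations additively, and write $D\ge D'$ if $D'$ is a subconfiguration of $D$. For $n\ge0$ put
\[Z_n=\Bigl\{D\in\Sym_n(M): D\ge \sum_s\lambda_sx_s\text{ for some }x_1,\dots,x_\ell\in M\Bigr\},\]
where the $x_s$ need not be distinct. Put $W_n=W_n(M)=\Sym_n(M)\setminus Z_n$. Then $W_{j+k}=W_{1^j\lambda}(M)$. A configuration in $W_n$ has all multiplicities less than $k$. It stays outside $Z$ if we delete particles, or add a particle of multiplicity one at an unoccupied point.

\begin{definition}\label{defstab}
A \emph{height function} on $M$ is a continuous map $h\colon M\to[0,\infty)$ whose zero set has non-empty interior, together with a homeomorphism $\{h>0\}\cong\R^{d-1}\times(0,\infty)$ under which $h$ is the last coordinate. Let $h(D)$ be the maximum of $h$ on $D$, or $0$ if $D$ is empty. The \emph{stabilization map} is
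\[t(D)=D+(0,h(D)+1).\]
Let $O_n\subset\Sym_n(M)$ be the open set where $h(D)$ is positive and is attained at only one particle, which has multiplicity one.
\end{definition}

A connected non-compact manifold has a height function, supported in a tubular neighborhood of a properly embedded ray. If $P$ is a configuration, then $\max(h-h(P),0)$ is a height function on $M\setminus P$. Until Section \ref{secclosed}, all manifolds $M$ and $N$ are connected, have dimension $d\ge2$, and carry a height function.

Let $X_n$ be one of $\Sym_n(M)$, $\Sym_n^{\le b}(M)$ or $W_n$. Removing the highest particle gives $X_n\cap O_n\cong X_{n-1}\times\R^{d-1}\times(0,\infty)$. Hence $t\colon X_{n-1}\to X_n\cap O_n$ is a homotopy equivalence.

\begin{lemma}\label{inj}
With any coefficients, $t_*\colon H_*(W_{n-1})\to H_*(W_n)$ is split injective.
\end{lemma}

\begin{proof}
For $a\le n$, listing all subconfigurations of size $a$ defines a map $W_n\to\Sym_{\binom na}(W_a)$. Composing with the natural summation map $H_*(\Sym_uX)\to H_*(X)$ gives transfers $\tau_{a,n}\colon H_*(W_n)\to H_*(W_a)$. We have $\tau_{n,n}=\mathrm{id}$. A subconfiguration of $t(D)$ either omits the new particle or contains it, so $\tau_{a,n}t_*=\tau_{a,n-1}+t_*\tau_{a-1,n-1}$ for $a<n$. By \cite[Lemma 2.2]{Do}, these identities imply split injectivity.
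\end{proof}

Let $R$ be $\Z$ or $\Z[1/2]$. A locally compact finite-dimensional polyhedron $X$ has a dualizing complex $\omega_X$ over $R$; see \cite[Chapter III]{KS}. For $U\subset X$ open we have $H_c^{-i}(U;\omega_X)=H_i(U;R)$, naturally in $U$. The stalks of $\omega_X$ compute local homology, and $\omega_{X\times Y}=\omega_X\boxtimes\omega_Y$. Write $\omega$ for the dualizing complex of $\Sym_n(M)$, and for a locally closed subset $T\subset \Sym_n(M)$ define
\[K_i(T)=H_c^{-i}(T\setminus O_n;\omega).\]
If $T=U\setminus U'$ with $U'\subset U$ open, this group is $H_i(U,U'\cup(U\cap O_n);R)$. In particular $K_*(X_n)$ is the homology of the mapping cone of $t$, and $K_*(W_n)$ is the cokernel of $t_*$. For $T'$ open in $T$ there is an exact sequence
\begin{equation}\label{les}
\cdots\to K_{i+1}(T\setminus T')\to K_i(T')\to K_i(T)\to K_i(T\setminus T')\to\cdots.
\end{equation}

Our input is the following theorem of Dold and Puppe \cite[\S12]{DP}; see also \cite{Ka}.

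\begin{theorem}\label{dp}
Let $X$ be a connected pointed CW complex and $n\ge1$. Then $\tilde H_i(X^{\wedge n}/\fS_n;\Z)=0$ for $i<n$. If $X=S^d$ with $d\ge2$, these groups vanish for $i<d+2n-2$.
\end{theorem}

On symmetric powers, $t$ is homotopic to the map adding a base point. Therefore
\begin{equation}\label{sym}
K_i(\Sym_n(M))=0\qquad\text{for } i<n.
\end{equation}
Let $\Delta\subset\Sym_v(M)$ denote the set of configurations supported at a single point. Taking centers of mass identifies $\Sym_v(\R^d)$ with the product of $\Delta\cong\R^d$ and an open cone. Its one-point compactification is $(S^d)^{\wedge v}/\fS_v$. So Theorem \ref{dp} gives
\begin{equation}\label{local}
H_i(\Sym_v(\R^d),\Sym_v(\R^d)\setminus\Delta;R)=0\qquad\text{for } i<\delta(v),
\end{equation}
with $\delta(v)=2v-2$. For $v=2$ this group is $\tilde H_{i-1}(\R P^{d-1};R)$. When $R=\Z[1/2]$ and $d\ge3$ we may therefore set $\delta(2)=3$ instead, and we do so.

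Fix $b\in\{1,2\}$. Let $\mu$ be a partition with all parts greater than $b$, of size $|\mu|\le n$ and with $\ell(\mu)$ parts. Put $c(\mu)=|\mu|-\ell(\mu)$ and
\[T^b_\mu=\{P+Q: P\in S_\mu(M),\ Q\in\Sym^{\le b}_{n-|\mu|}(M\setminus P)\}.\]
These strata partition $\Sym_n(M)$, and $T^b_\emptyset=\Sym_n^{\le b}(M)$. A configuration close to a point of $T^b_\mu$ lies in $T^b_\mu$ or in a stratum with smaller $c$. So we can filter by $c$ and use \eqref{les}: if $K_i$ vanishes on every stratum of a locally closed union of strata, then it vanishes on the union.

\begin{lemma}\label{stratum}
Suppose that $K_i(\Sym^{\le b}_{n-|\mu|}(N))=0$ for all $i<g$ and all $N$.
\begin{enumerate}[(i)]
\item We have $K_i(T_\mu^b)=0$ for $i<g+\sum_s\delta(\mu_s)$.
\item Let $b=1$, $R=\Z$ and $g\in\Z$. Choose disjoint discs $B_s$, one for each part of $\mu$, whose closures are disjoint closed discs in the interior of $h^{-1}(0)$. Put $N=M\setminus\bigcup\bar B_s$. Then the cross product
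\[\bigotimes_s H_{2\mu_s-2}(\Sym_{\mu_s}(B_s),\Sym_{\mu_s}(B_s)\setminus\Delta)\otimes K_g(C_{n-|\mu|}(N))\to K_{g+2c(\mu)}(T^1_\mu)\]
is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T^b_\mu$ and $S=S_\mu(M)$. Let $\pi(P+Q)=P$ and $\pi'(P+Q)=Q$. Addition $\Sym_{|\mu|}(M)\times\Sym_{n-|\mu|}(M)\to\Sym_n(M)$ is a local homeomorphism at pairs with disjoint supports. Hence $\omega|_T=\pi^*\cL\otimes^L\pi'^*\omega'$. Here $\omega'$ is the dualizing complex of $\Sym^{\le b}_{n-|\mu|}(M)$, and $\cL$ is the restriction to $S$ of the dualizing complex of $\Sym_{|\mu|}(M)$. By the product description preceding \eqref{local}, the cohomology sheaves of $\cL$ are locally constant. By \eqref{local} and the K\"unneth theorem, they lie in homological degrees at least $d\ell(\mu)+\sum\delta(\mu_s)$.

Let $\cG=R\pi_!(\omega|_{T\setminus O_n})$, so that $K_i(T)=H_c^{-i}(S;\cG)$. Since $P$ has no particle of multiplicity one, $P+Q$ lies in $O_n$ exactly when $Q$ lies in the corresponding open set for the height function $\max(h-h(P),0)$ on $M\setminus P$. By base change, the stalk $\cG_P$ is the derived tensor product of $\cL_P$ with a complex computing $K_*(\Sym^{\le b}_{n-|\mu|}(M\setminus P))$. So $\cG$ lies in homological degrees at least $u=g+d\ell(\mu)+\sum\delta(\mu_s)$. The manifold $S$ has dimension $d\ell(\mu)$, and compactly supported cohomology of any sheaf on it vanishes above this degree. The hypercohomology spectral sequence now gives (i).

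In the situation of (ii) it also gives $K_{g+2c(\mu)}(T)=H_c^{d\ell(\mu)}(S;\mathcal H^{-u}\cG)$. The complex $\cG$ is the cone of
\[R\pi_!(\omega|_{T\cap O_n})\to R\pi_!(\omega|_T).\]
Both $T$ and $T\cap O_n$ are fiber bundles over $S$, and $\omega'$ is a shifted local system. So $\mathcal H^{-u}\cG$ is a local system. As $S$ is connected, its top compactly supported cohomology is generated by that of the open ball $U=\prod B_s\subset S$.

For $P\in U$ the inclusion $C_*(N)\subset C_*(M\setminus P)$ of configuration spaces is a homotopy equivalence commuting with $t$. Thus the open set $T'=U\times C_{n-|\mu|}(N)$ of $T$ has the same direct image over $U$ as $T$ does, and $K_{g+2c(\mu)}(T')\to K_{g+2c(\mu)}(T)$ is onto. Finally, $T'$ is the closed subset $\prod\Delta\times C_{n-|\mu|}(N)$ of the open set $\prod\Sym_{\mu_s}(B_s)\times C_{n-|\mu|}(N)$, on which $O_n$ is pulled back from the last factor. The K\"unneth theorem identifies $K_{g+2c(\mu)}(T')$ with the tensor product in the statement.
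\end{proof}

\section{The proof for open manifolds}\label{secopen}

We first bound all strata at once. This recovers the known ranges for $C_n(M)$.

\begin{proposition}\label{allstrata}
Suppose that we are in one of the following cases:
\begin{enumerate}[(i)]
\item $b=1$, $\sigma=1/2$ and $R=\Z$;
\item $b=2$, $\sigma=1$ and $R=\Z$;
\item $b=1$, $\sigma=1$, $R=\Z[1/2]$ and $d\ge3$.
\end{enumerate}
Then $K_i(T^b_\mu)=0$ for $i<\sigma n+\ell(\mu)$. In particular $K_i(\Sym_n^{\le b}(M))=0$ for $i<\sigma n$.
\end{proposition}

\begin{proof}
In each case $\delta(v)\ge\sigma v+1$ for all $v>b$. We use induction on $n$, for all $M$ simultaneously; the case $n=0$ is trivial. For $\mu\neq\emptyset$ the claim follows from the inductive hypothesis and Lemma \ref{stratum}(i), with $g=\sigma(n-|\mu|)$. Consequently $K_{i+1}(\Sym_n(M)\setminus\Sym_n^{\le b}(M))=0$ for $i<\sigma n$. Together with \eqref{les} and \eqref{sym}, this proves the claim for $\mu=\emptyset$.
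\end{proof}

For the rest of this section $R=\Z$. Write $n=k+J$ and
\[\beta=2c+\lceil J/2\rceil.\]

\begin{lemma}\label{bottom}
We have $K_i(Z_n)=0$ for $i<\beta$, and $K_\beta(T^1_\lambda)\to K_\beta(Z_n)$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{allstrata}(i) and Lemma \ref{stratum}(i), $K_i(T^1_\mu)$ vanishes below degree $2c(\mu)+\lceil(n-|\mu|)/2\rceil$. For $\mu=\lambda$ this number is $\beta$, and $T^1_\lambda$ is open in $Z_n$. The other types in $Z_n$ arise from $1^J\lambda$ by repeatedly merging two parts. A merger raises $2c(\mu)$ by $2$ and lowers the number of ones by at most $2$. So it raises the bound by at least $1$. Now apply \eqref{les}.
\end{proof}

The term $\epsilon$ in \eqref{eqf} comes from the next proposition. Its proof uses the following observation.

\medskip\noindent
$(\ast)$ \emph{Let $D\in Z_n$ and $v\ge2$. The particles of $D$ of multiplicity at least $v$ have total multiplicity at least $\sum_{\lambda_s\ge v}\lambda_s$. If equality holds, there are at most $\#\{s:\lambda_s\ge v\}$ of them.}
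\medskip

\noindent Indeed, these particles contain the subconfiguration $\sum_{\lambda_s\ge v}\lambda_sx_s$.

For an open disc $B$, let $y$ be the loop in $C_2(B)\simeq\R P^{d-1}$ that exchanges two particles by a half turn. Let $e$ be a $2$-chain in $\Sym_2(B)$ with $\partial e=y$. It generates $H_2(\Sym_2(B),C_2(B))$.

\begin{proposition}\label{extra}
If $J\ge4$, $m_2>0$, and both $m_2$ and $Jm_3$ are even, then $K_\beta(Z_n)=0$.
\end{proposition}

\begin{proof}
\emph{Generators.} Let $a=\lfloor J/2\rfloor\geq 2$. For $u\ge2$ we have $K_{\lceil u/2\rceil}(\Sym_u(N))=0$ by \eqref{sym}. So the connecting map
\[K_{\lceil u/2\rceil+1}(\Sym_u(N)\setminus C_u(N))\to K_{\lceil u/2\rceil}(C_u(N))\]
is onto. By Lemmas \ref{bottom} and \ref{stratum}(ii) for the partition $2$, its source is generated by products $e\times z$ with $z\in K_{\lceil u/2\rceil-1}(C_{u-2}(N\setminus\bar B))$. Hence its target is generated by the products $y\times z$. We iterate this, ending at $K_0(C_0)=\Z$ or at $K_1(C_1(N))=H_1(N)$, and combine it with the same two lemmas for $\lambda$. It follows that $K_\beta(Z_n)$ is generated by the images of classes
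\[\xi=\theta_1\times\dots\times\theta_\ell\times y^{\times a}\times\gamma\ \in\ H_\beta(\Sym_n(M),W_n).\]
Here $\theta_s$ is a cycle of dimension $2\lambda_s-2$ in $\Sym_{\lambda_s}(B_s)$ relative to the complement of $\Delta$, and $\theta_s=e$ if $\lambda_s=2$. The copies of $y$ lie in $a$ further discs. The factor $\gamma$ is a loop traversed by one particle in the complement of all the discs, and it is omitted if $J$ is even.

Take all the discs inside one larger disc $B_0$, with compatibly oriented coordinates. By Mayer--Vietoris and linearity, we may assume that $\gamma$ lies outside $B_0$, or else that $d=2$ and $\gamma$ is a small circle around one of the discs. In the latter case we enlarge that disc to contain $\gamma$. Any two of the discs can be exchanged by an isotopy supported in $B_0$ that fixes the others. Isotopies act trivially on $H_*(\Sym_n(M),W_n)$. We will show that $\xi=0$.

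The space $C_3(\R^2)$ is homotopy equivalent to the trefoil complement, so $H_2(C_3(\R^2))=0$. Thus $\xi=0$ if $\gamma$ encircles a copy of $y$. Otherwise we can exchange two copies of $y$. They have odd degree, so $2\xi=0$. It remains to show that an odd multiple of $\xi$ vanishes.

\emph{Case 1: $\gamma$ does not encircle a copy of $e$.} Replace one factor $y$ of $\xi$ by $e$, and take the boundary of the resulting chain in $\Sym_n(M)$. The terms containing $\partial\theta_s$ with $\lambda_s\ge3$ lie in $W_n$, by $(\ast)$ with $v=3$. There are $m_2+1$ other terms, in each of which one factor $e$ has been replaced by $y$. After an exchange of discs each of them is $\pm\xi$. As $m_2+1$ is odd, $\xi=0$.

\emph{Case 2: $\gamma$ encircles a copy of $e$.} Then $d=2$ and $J$ is odd, so $m_3$ is even. The factor $e\times\gamma$ defines a class in $H_3(\Sym_3^{\le2}(B),C_3(B))$, where $B$ is the enlarged disc. By $(\ast)$ with $v=2$, the cross product with the remaining factors of $\xi$ is a well-defined homomorphism on this group. We have $H_3(\Sym_3(B),C_3(B))=H_2(C_3(B))=0$. So the group is generated by $\partial e'$, where $e'$ is a generator of $H_4(\Sym_3(B),\Sym_3(B)\setminus\Delta)\cong\Z$. We may therefore replace $e\times\gamma$ by $\partial e'$, and assume that $\theta_s=e'$ whenever $\lambda_s=3$.

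Now replace the factor $\partial e'$ by $e'$ and take the boundary. The terms containing $\partial\theta_s$ with $\lambda_s\ge4$ lie in $W_n$, by $(\ast)$ with $v=4$. In the terms containing $\partial e$, the multiple particles have total multiplicity at most $k-1$, so these terms also lie in $W_n$. The remaining $m_3+1$ terms are each $\pm\xi$. As $m_3+1$ is odd, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=j+k+1$ and $J=j+1$. By Lemma \ref{inj}, it suffices to show that $K_i(W_n)=0$ in the stated ranges.

The space $W_n$ is a union of strata $T^1_\mu$, so the statement over $\Z[1/2]$ follows from Proposition \ref{allstrata}(iii). If $m_2=0$, membership in $W_n$ depends only on the particles of multiplicity at least $3$. Then $W_n$ is a union of strata $T^2_\mu$, and Proposition \ref{allstrata}(ii) applies.

If $m_2>0$, we use the exact sequence
\[K_{i+1}(Z_n)\to K_i(W_n)\to K_i(\Sym_n(M)).\]
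The right-hand group vanishes for $i\le j+k$, by \eqref{sym}. By Lemma \ref{bottom} and Proposition \ref{extra}, the left-hand group vanishes for $i\le\beta-2+\epsilon=2c-1+\lfloor j/2\rfloor+\epsilon$.
\end{proof}

\section{Optimality of the range}\label{secopt}

In this section a punctured plane has its punctures in the half-plane $\mathrm{Re}\,z<0$, at distinct real parts. Its height function is $\max(\mathrm{Re}\,z,0)$.

\begin{proof}[Proof of Theorem \ref{optimal}]
Keep the notation $n=j+k+1$, $J=j+1$ and $a=\lfloor J/2\rfloor$.

First suppose that $f_\lambda(j)=j+k$, and take $n$ punctures. Letting $n$ particles traverse disjoint circles around the punctures gives a class in $H_n(W_n)$. Its image in $H_n(\Sym_n(M);\Q)=\Lambda^nH_1(M;\Q)$ is non-zero, while $H_n(\Sym_{n-1}(M);\Q)=0$. So the class is not in the image of $t_*$.

Otherwise $m_2>0$ and $f_\lambda(j)+1=\beta+\epsilon-1$. Take two punctures. Evaluating monic polynomials at them gives $\Sym_u(M)\cong(\C^\times)^2\times\C^{u-2}$ for $u\ge2$. Since $n\ge3$, it follows that $K_*(\Sym_n(M))=0$. By \eqref{les}, it suffices to show that
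\[K_{\beta+\epsilon}(Z_n)=H_{\beta+\epsilon}(\Sym_n(M),W_n\cup O_n)\neq0.\]
We will construct a Borel--Moore cycle $\Gamma$ with finite coefficients in the manifold $\Sym_n(M)$, supported in $Z_n\setminus O_n$. We then exhibit a class in this group that meets $\Gamma$ once.

Let $\rho_1,\rho_2\subset M$ be the vertical rays going up from the punctures. The cycle $\Gamma$ consists of the configurations
\[\sum_{s=1}^\ell\lambda_sx_s+\sum_{u=1}^a(z_u+z_u')+w,\qquad \mathrm{Re}\,z_u=\mathrm{Re}\,z'_u,\]
where $w$ is omitted if $J$ is even, subject to one of the following conditions. Order the parts so that $\lambda_\ell=2$.
\begin{enumerate}[(a)]
\item If $m_2$ is odd or $J\le3$, require $w\in\rho_1$. Use coefficients $\Z/2$ if $m_2$ is odd, and $\Z/(m_2+1)$ otherwise.
\item If $m_2$ is even, $J\ge4$ and $Jm_3$ is odd, require $\mathrm{Re}\,w=\mathrm{Re}\,x_\ell$ and $\mathrm{Im}\,w\ge\mathrm{Im}\,x_\ell$. Use coefficients $\Z/2$.
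\item If $\epsilon=1$, require $w\in\rho_1$ and $x_\ell\in\rho_2$. Use coefficients $\Z/2$.
\end{enumerate}
These cases are exhaustive. The configurations described lie in $Z_n\setminus O_n$ and form a set of codimension $\beta+\epsilon$.

To define $\Gamma$ as a chain, let $\cV\subset\Sym_2(M)$ be the space of pairs with equal real parts. It is an orientable $3$-manifold with boundary $M$. Let $\Pi$ be the product of the following spaces:
\begin{itemize}
\item $\Sym_a(\cV)$;
\item the space of allowed positions of $w$ in case (a), or of $w$ and $x_\ell$ in cases (b) and (c);
\item one symmetric power of $M$ for each group of equal parts among those remaining.
\end{itemize}
The space $\Pi$ is semialgebraic, and is a manifold with boundary away from a subset of codimension $2$. It is orientable in case (a) if $J\le3$. Let $\Gamma$ be the image of its fundamental chain under the proper map $\Pi\to\Sym_n(M)$.

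On each boundary face of $\Pi$, this map factors through the product of an identity map with the addition map $\Sym_u(M)\times M\to\Sym_{u+1}(M)$, which has degree $u+1$. On the face where a vertical pair collapses, $u+1=m_2+1$ in case (a), and $u+1=m_2$ in cases (b) and (c). The only other face is $w=x_\ell$ in case (b), where $u+1=m_3+1$. All these degrees vanish in the chosen coefficients, so $\Gamma$ is a cycle.

Now form $\xi=\theta_1\times\dots\times\theta_\ell\times y^{\times a}\times\gamma$ as in Proposition \ref{extra}, with $\theta_s$ a small disc transverse to $\Delta$. In cases (a) and (c), let $\gamma$ be a small circle around the first puncture. In case (b), let it encircle $B_\ell$. In case (c), also carry $\theta_\ell$ once around the second puncture, which raises the dimension by one. Place the factors in disjoint vertical strips, except that $\gamma$ and $\theta_\ell$ share a strip in case (b).

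A point of $\xi$ lies in $Z_n$ only if every $\theta_s$ is at its center. Each copy of $y$ is vertical exactly once, and each of the conditions on $w$ and $x_\ell$ holds exactly once. So $\xi$ meets $\Gamma$ transversally in a single point, and is non-zero in $K_{\beta+\epsilon}(Z_n)$.
\end{proof}

The first example in this proof works in every dimension after multiplying $M$ by $\R^{d-2}$, and it is detected rationally. So the range $j+k$ in Theorem \ref{main} can never be improved for all $d$-manifolds. The slope $1/2$ is also optimal in every dimension.

\begin{proposition}\label{slope}
Let $m_2>0$ and $d\ge2$, and let $M$ be the product of $\R^{d-2}$ with a plane with $\ell-1$ punctures. There is a constant $\kappa$ such that, for all $a\ge0$, the map $t_*\colon H_{\kappa+a}(W_{k+2a-1};\F_2)\to H_{\kappa+a}(W_{k+2a};\F_2)$ is not surjective.
\end{proposition}

\begin{proof}
Use $\F_2$ coefficients and assume $\lambda_\ell=2$. Let $X=\prod_{s<\ell}\Sym_{\lambda_s}(M)$, and let $X'$ be the complement of $\prod\Delta$ in $X$. Consider all ways of writing $D\in W_n$ as $D_1+\dots+D_{\ell-1}+F$ with $(D_s)\in X$. If $(D_s)\notin X'$, then $F$ has no multiple particle. So summing over these decompositions, as in Lemma \ref{inj}, gives a transfer to the homology of
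\[\bigl(X\times C_{n-k+2}(M)\bigr)\cup\bigl(X'\times\Sym_{n-k+2}(M)\bigr).\]
Working relative to the second set and using excision, we obtain
\[G\colon H_*(W_n)\to H_*(X,X')\otimes H_*(C_{n-k+2}(M)).\]
Decompositions that put a particle of multiplicity one into some $D_s$ land in $X'$. Hence $Gt_*=(1\otimes t_*)G$.

Since $M$ is open in $\R^d$, we have
\[H_*(\Sym_v(M),\Sym_v(M)\setminus\Delta)\cong H_*(M)\otimes H_*(\Sym_v(\R^d),\Sym_v(\R^d)\setminus\Delta).\]
The last factor is non-zero: it contains the fundamental class modulo $2$ of the normal cone. For $s<\ell$, let $\theta_s$ be that class for $v=\lambda_s$, carried around the $s$th puncture. Let $\theta_\ell=e$. The classes $\theta_s$ belonging to equal parts are linearly independent. Choose disjoint regions supporting the $\theta_s$ and $a$ copies of $y$, and put
\[z=\partial(\theta_1\times\dots\times\theta_\ell)\times y^{\times a}\in H_{\kappa+a}(W_{k+2a}).\]

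A decomposition can contribute to $G(z)$ only if each $D_s$ is taken from the region of a single $\theta_u$. By counting particles, the $D_s$ with $\lambda_s\ge3$ fill the regions with $\lambda_u\ge3$. There are equally many of each, so every $D_s$ fills exactly one region. Therefore the coefficient of $\theta_1\otimes\dots\otimes\theta_{\ell-1}$ in $G(z)$ is $y^{\times(a+1)}$.

By \cite{Nak}, $\bigoplus_nH_*(\fS_n;\F_2)$ is a polynomial algebra whose generators include the class of a point and the image of $y$. So the image of $y^{\times(a+1)}$ in $H_*(\fS_{2a+2})$ does not come from $\fS_{2a+1}$. Hence neither $y^{\times(a+1)}$ nor $z$ is in the image of $t_*$.
\end{proof}

\section{Periodicity for closed manifolds}\label{secclosed}

Let $r$ and $q$ be as in Theorem \ref{closed}, and use $\Z/r$ coefficients throughout. We have $q\ge k$, and the identity $a\binom qa=q\binom{q-1}{a-1}$ shows that
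\begin{equation}\label{binom}
r\ \Big|\ \binom qa\qquad\text{if } 0<a<k\ \text{ or }\ q-k<a<q.
\end{equation}
We will add $q$ particles near a fixed point of $M$. They cannot be chosen continuously so as to avoid the existing particles, but a Borsuk--Ulam argument makes such a choice possible in homology.

Let $C=C_q(\R^2)$. Let $\cE\to C$ be the vector bundle of rank $q-1$ whose fiber at $Y$ is the space of functions $Y\to\R$ modulo constants. Let $\cO$ be its orientation system over $\Z/r$, and $u$ its Thom class. For a function $\alpha$ on $Y$, write $\alpha_{(s)}$ for its $s$th smallest value, counted with repetition. The first coordinate on $\R^2$ defines a section $x$ of $\cE$. Put
\[A=\{Y\in C: x_{(k)}<x_{(q-k+1)}\}.\]
This is an open set, possibly empty, on which $x$ does not vanish.

\begin{lemma}\label{cycle}
There is a class $\zeta\in H_{q-1}(C,A;\cO)$ with $\langle x^*u,\zeta\rangle=1$.
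\end{lemma}

\begin{proof}
Let $V_{a_1,\dots,a_s}$ be the set of configurations lying on exactly $s$ vertical lines, with $a_1,\dots,a_s$ particles on them from left to right. It is an open cell of codimension $q-s$. The set $A$ is the union of the cells for which some partial sum $a_1+\dots+a_v$ lies in $[k,q-k]$. The zero set of $x$ is $V_q$. Put $C'=C\setminus V_q$.

Consider the disc of configurations $\{(s_1,1),\dots,(s_q,q)\}$ with $\sum s_i=0$ and $\sum s_i^2\le1$. The section $x$ identifies it with the unit disc in $\R^q/\R$. So it defines a class in $H_{q-1}(C,C';\cO)$ on which $x^*u$ takes the value $1$. This class lifts to $H_{q-1}(C,A;\cO)$ if its boundary vanishes in $H_{q-2}(C',A;\cO)$.

Let $C''$ be obtained from $C'$ by removing the cells $V_{a,q-a}$ with $a\notin[k,q-k]$. The cells of $C''\setminus A$ have codimension at most $q-3$, so $H_{q-2}(C'',A;\cO)=0$. Thus $H_{q-2}(C',A;\cO)$ injects into $H_{q-2}(C',C'';\cO)$. It is therefore enough to compute the intersection numbers of the boundary sphere with the removed cells.

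The sphere meets $V_{a,q-a}$ transversally in $\binom qa$ points, one for each choice of the $a$ particles on the left. The derivative of $x$ identifies the normal bundle of $V_{a,q-a}$ with $\cE/\R x$, and so coorients this cell relative to $\cO$. On the sphere, $x$ is the outward normal. Hence all the intersection points have the same sign, and the intersection numbers vanish by \eqref{binom}.
\end{proof}

Fix a metric on $M$ and a closed coordinate ball $\bar B\subset M$, identified with the unit ball of $\R^d$. Fix also an embedding $\iota$ of $\R^2$ in its interior. Let $n=j+k$. For $D\in W_n(M)$, let $\rho(D)\le1$ be the largest radius such that the open ball of that radius about the origin contains fewer than $k$ particles of $D$, counted with multiplicity. The function $\rho$ is continuous. It is positive because all multiplicities are less than $k$.

For $(D,Y)\in W_n(M)\times C$ and $v\in Y$, let $\alpha(v)$ be the distance from $\rho(D)\iota(v)$ to $D$. At most $k-1$ of these distances vanish, so $\alpha_{(k)}>0$. Define functions on $Y$ by
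\[\varphi(v)=\max\bigl(\alpha_{(k)}-\alpha(v),0\bigr),\qquad
\psi(v)=\max\bigl(x_{(k)},\min(x(v),x_{(q-k+1)})\bigr).\]
The function $\varphi$ is non-zero at no more than $k-1$ points of $Y$, and it is non-zero wherever $\alpha$ vanishes. The function $\psi$ is constant if $Y\notin A$. Their sum $\Phi=\varphi+\psi$ is a continuous section of the pullback of $\cE$ to $W_n(M)\times C$.

\begin{lemma}\label{zeros}
If $Y\in A$, then $s\varphi+\psi$ is non-constant for every $s\in[0,1]$. If $\Phi$ vanishes at $(D,Y)$, then $\rho(D)\iota(Y)$ is disjoint from $D$.
\end{lemma}

\begin{proof}
Let $Y\in A$. The function $\varphi$ vanishes at one of the $k$ leftmost points of $Y$, and there $s\varphi+\psi=x_{(k)}$. It also vanishes at one of the $k$ rightmost points, and there $s\varphi+\psi=x_{(q-k+1)}$. This proves the first claim.

If $\Phi$ vanishes at $(D,Y)$, then $Y\notin A$ by the first claim. So $\psi$ is constant, and hence so is $\varphi$. As $q\ge k$, this forces $\varphi=0$. Therefore $\alpha$ is positive everywhere.
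\end{proof}

Let $N\subset M$ be an open set containing $\bar B$. In $W_n(N)\times C$, let $E_N$ be the open set where $\Phi\neq0$, and let $G_N$ be the open set where $\rho(D)\iota(Y)$ is disjoint from $D$. By Lemma \ref{zeros} these sets cover $W_n(N)\times C$, and $E_N$ contains $W_n(N)\times A$. Fix a singular chain representing $\zeta$, and a cocycle on $(W_n(M)\times C,E_M)$ representing $\Phi^*u$. Writing $\mathsf C_*$ for singular chains, we obtain
\begin{multline*}
\mathsf C_*(W_n(N))\xrightarrow{\times\zeta}\mathsf C_{*+q-1}(W_n(N)\times C,E_N;\cO)\xleftarrow{\ \simeq\ }\mathsf C_{*+q-1}(G_N,G_N\cap E_N;\cO)\\
\xrightarrow{\cap\Phi^*u}\mathsf C_*(G_N)\longrightarrow \mathsf C_*(W_{n+q}(N)).
\end{multline*}
The second map is excision, and the last is induced by $(D,Y)\mapsto D+\rho(D)\iota(Y)$. This zigzag is natural in $N$. Let $\Theta_N$ be the map it induces on homology.

\begin{lemma}\label{openiso}
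If $N$ is connected and non-compact, then $\Theta_N=\pm t_*^q$ for a suitable height function.
\end{lemma}

\begin{proof}
A ball can be moved into any non-empty open subset of $N$ by an isotopy. So we may choose $h$ with $\bar B\subset\{h>1\}$. Put $N'=\{h<1\}$. Compressing the last coordinate shows that $W_n(N')\to W_n(N)$ is a homotopy equivalence, so it suffices to evaluate $\Theta_N$ on classes $z\in H_*(W_n(N'))$.

On $W_n(N')$ we have $\rho=1$, and $W_n(N')\times C$ is contained in $G_N$. By Lemma \ref{zeros}, $\Phi$ is homotopic to $\psi$ through sections that do not vanish over $A$. The linear homotopy from $\psi$ to $x$ does not vanish over $A$ either, as it takes a larger value at a rightmost point than at a leftmost one. By Lemma \ref{cycle},
\[(z\times\zeta)\cap\Phi^*u=\pm z\times(\zeta\cap x^*u)=\pm z\times[\mathrm{pt}].\]
Thus $\Theta_N$ is, up to sign, induced by adding $q$ fixed distinct particles in $\{h>1\}$. This map is homotopic to $t^q$.
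\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $f=f_\lambda(j)$, or $f=j+k$ if $r$ is odd and $d\ge3$. Choose a set $S$ of $n+q+1$ points of $M\setminus\bar B$. For non-empty $I\subset S$, the manifold $M\setminus I$ is connected and non-compact. By Theorem \ref{main}, the universal coefficient theorem and Lemma \ref{openiso}, the map $\Theta_{M\setminus I}$ is an isomorphism in degrees at most $f$.

A configuration of at most $n+q$ particles misses some point of $S$. So the open sets $W_n(M\setminus\{z\})$ for $z\in S$ cover $W_n(M)$, and likewise for $W_{n+q}$. By Mayer--Vietoris, $\mathsf C_*(W_n(M))$ and $\mathsf C_*(W_{n+q}(M))$ are the homotopy colimits of the corresponding complexes for the manifolds $M\setminus I$. The zigzag is natural in $I$, and it becomes a quasi-isomorphism for each non-empty $I$ after truncating above degree $f$. The homology of a homotopy colimit in degrees at most $f$ depends only on these truncations. Hence $\Theta_M$ is an isomorphism in degrees at most $f$.
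\end{proof}

\begin{example}\label{period}
Let $M=\C P^1$ and let all $\ell$ parts of $\lambda$ equal $2$. Then $Z_n\subset\Sym_n(M)=\C P^n$ is the birational image of $\C P^\ell\times\C P^j$ under $(g,g')\mapsto g^2g'$. So it is irreducible, of complex codimension $\ell$ and degree $2^\ell\binom{j+\ell}{\ell}$. The exact sequence of the pair $(\C P^n,W_n)$ shows that $H_{2\ell-2}(W_n;\Z)$ is free and that
\[H_{2\ell-1}(W_{1^j\lambda}(\C P^1);\Z)\cong\Z\Big/2^\ell\binom{j+\ell}{\ell}\Z.\]
Take $\ell=p^s$ and $r=p^v$, with $p$ an odd prime, so that $q=p^{s+v}$. By Kummer's theorem on carries, the $p$-adic valuation of $\binom{j+\ell}{\ell}$ equals that of $\lfloor j/p^s\rfloor+1$. Hence $H_{2\ell-1}(W_{1^j\lambda}(\C P^1);\Z/r)$ has order $r$ exactly when $\lfloor j/p^s\rfloor\equiv-1\pmod{p^v}$. The least period of this condition is $q$.
\end{example}

\end{document}
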